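\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathds{1}}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sN}{\mathcal N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A Harnack inequality equivalent to the existence of\\ jump kernel and heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
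\maketitle
\vspace{-0.8cm}

\begin{abstract}
We show that an arbitrary regular Dirichlet form has both a jump kernel and a heat kernel if and only if its caloric functions satisfy a local Orlicz version of the parabolic Harnack inequality. A variant characterizes the existence of the jump kernel alone. This extends a theorem of Liu and Murugan to a necessary and sufficient condition, with no volume doubling and no scale invariance. We also show that a Harnack inequality for the $L^p_tL^q_x$ norm forces a jump kernel exactly when $p=\infty$ and $q>1$. The proofs use short-time behaviour in the L\'evy system formula and a randomized stopping argument.
\end{abstract}

\section{Introduction}

The parabolic Harnack inequality bounds a non-negative solution of the heat equation by its values at a later time. For diffusions on manifolds, Grigor'yan \cite{Gri} and Saloff-Coste \cite{Sal} proved that it is equivalent to volume doubling together with the Poincar\'e inequality. For jump processes it also constrains the jumping measure. This was shown on graphs by Barlow, Bass and Kumagai \cite{BBK}, and on metric measure spaces by Chen, Kumagai and Wang \cite{CKW}, who assumed that the jumping measure has the form $J(x,dy)\mu(dx)$. Liu and Murugan \cite{LM} removed this assumption. They proved that the scale invariant parabolic Harnack inequality on an unbounded doubling space makes the jumping measure absolutely continuous with respect to $\mu\otimes\mu$.

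Several related estimates do not have this consequence. Weak Harnack inequalities hold for many singular jumping measures \cite{KS,Liu}, and so do Harnack estimates with additional tail terms \cite[Section 6]{KW}. For symmetric stable processes the elliptic Harnack inequality can fail \cite{BC}, but it is characterized by a relative Kato condition that does not require a density \cite{BS}.

Here we determine how much of the parabolic Harnack inequality is needed. We remove the auxiliary hypotheses of \cite{LM}, and we weaken the inequality until the implication becomes an equivalence. An example shows that the supremum in time, unlike the supremum in space, cannot be relaxed.

\subsection{Framework and results}

Let $(M,d)$ be a locally compact separable metric space and $\mu$ a Radon measure on $M$ with full support. Let $(\sE,\sF)$ be any regular symmetric Dirichlet form on $L^2(M,\mu)$. Its Beurling--Deny decomposition \cite[Theorem 3.2.1]{FOT} reads
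\[
\sE(f,f)=\sE^{(c)}(f,f)+\int_{x\ne y}(f(x)-f(y))^2\,J(dx,dy)+\int f^2\,d\kappa,\qquad f\in\sF\cap C_c(M).
\]
We allow all three parts to be present. Let $X$ be an associated Hunt process, with transition function $P_t(x,dy)$. The form \emph{admits a jump kernel} if $J=j\cdot(\mu\otimes\mu)$ for a measurable function $j$. It \emph{admits a heat kernel} if for each $t>0$ we have $P_t(x,\cdot)\ll\mu$ for $\mu$-a.e.\ $x$; equivalently, $\mu(dx)P_t(x,dy)\ll\mu\otimes\mu$.

Under $\bP^{(t,x)}$, the space-time process is $Z_s=(t-s,X_s)$ with $X_0=x$. The exit time of $X$ or $Z$ from an open set $W$ is denoted by $\tau_W$. All functions vanish at the cemetery point.

\begin{definition}
A Borel function $u:\bR\times M\to[0,\infty]$ is \emph{caloric} on an open set $Q\subset\bR\times M$ if there is a properly exceptional set $\sN_u$ such that
\[
u(t,x)=\bE^{(t,x)}u(Z_{\tau_W})\qquad\text{for all open $W\Subset Q$ and all $(t,x)\in W$ with $x\notin\sN_u$.}
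\]
Given $\phi:(0,\infty)\to(0,\infty)$, the inequality \ref{PHI} holds if there are constants $c_0\in(0,1)$, $0<C_1<C_2<C_3<C_4$ and $C_5$ such that
\begin{equation}\label{PHI}\tag*{$\mathrm{PHI}(\phi)$}
\esssup_{(t_0+C_1\phi(r),\,t_0+C_2\phi(r))\times B(x_0,c_0r)}u\le C_5\essinf_{(t_0+C_3\phi(r),\,t_0+C_4\phi(r))\times B(x_0,c_0r)}u
\end{equation}
for all $t_0,x_0,r$ and all bounded $u$ that are caloric on $(t_0,t_0+C_4\phi(r))\times B(x_0,r)$.
\end{definition}

Caloric functions are thus non-negative throughout. Basic examples are the solutions that are fed only through jumps. For an open set $D\Subset M$ and a Borel function $f\ge0$ on $\bR\times(M\setminus D)$, put
\begin{equation}\label{e:uf}
u_f(t,x)=\begin{cases}\bE^x\big[f(t-\tau_D,X_{\tau_D});\ \tau_D<\infty,\ X_{\tau_D-}\in D\big],&x\in D,\\ f(t,x),&x\notin D.\end{cases}
\end{equation}

By a \emph{Young function} we mean a convex, lower semicontinuous $\Phi:[0,\infty)\to[0,\infty]$ that is finite near $0$ and satisfies $\Phi(0)=0$ and $\Phi(s)/s\to\infty$ as $s\to\infty$. We set
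\[
\|g\|_{L^\Phi(U)}=\inf\Big\{c>0:\int_U\Phi(|g|/c)\,d\mu\le1\Big\}.
\]
This includes the $L^q$ norms for $1<q\le\infty$, but not the $L^1$ norm.

\begin{definition}
The \emph{Orlicz--Harnack inequality} holds \emph{at $x\in M$} if every neighbourhood of $x$ contains open sets $U\subset D\Subset M$ with $x\in U$ and with the following property. There are non-empty bounded open intervals $I'\Subset I$, a Young function $\Phi$ and a finite Borel measure $\lambda$ on $\bR\times M$ such that
\begin{equation}\label{OHI}\tag{OHI}
\esssup_{t\in I'}\|u(t,\cdot)\|_{L^\Phi(U)}\le\int u\,d\lambda
\end{equation}
for all bounded $u$ that are caloric on $I\times D$.
\end{definition}

The data $I',I,\Phi,\lambda$ may depend on $U$ and $D$ in any way. For every $\phi$, the inequality \ref{PHI} implies \eqref{OHI} at every point: take the $L^\infty$ norm, and let $\lambda$ be a multiple of $dt\otimes\mu$ on the later cylinder. Our main result is the following.

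\begin{theorem}\label{t:main}
For every regular Dirichlet form, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item The Orlicz--Harnack inequality holds at every point outside a set of zero capacity.
\item The form admits a jump kernel and a heat kernel.
\item For all bounded open intervals $I'\Subset I$ and all open sets $U\Subset\Omega\subset M$, there are a Young function $\Phi$ and a non-negative $w\in L^1(M,\mu)$ such that every $u$ that is caloric on $I\times\Omega$ satisfies
\begin{equation}\label{e:mv}
\sup_{t\in I'}\|u(t,\cdot)\|_{L^\Phi(U)}\le\int_I\int_M u(s,y)w(y)\,\mu(dy)\,ds.
\end{equation}
\end{enumerate}
Moreover, the form admits a jump kernel if and only if {\rm(a)} holds with \eqref{OHI} required only for the functions $u_f$, where $f$ is bounded and vanishes outside $I\times(M\setminus D)$.
\end{theorem}

Control in $L^\infty$ gives a bounded kernel. One cylinder suffices for the basic estimate, and no constant is lost in it.

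\begin{theorem}\label{t:bdd}
Let $(\sE,\sF)$ be any regular Dirichlet form.
\begin{enumerate}[\rm(a)]
\item Let $U\subset D\Subset M$ be non-empty open sets and $I_-,I_+\subset I$ non-empty bounded open intervals. Suppose that $\esssup_{I_-\times U}u\le C_H\essinf_{I_+\times U}u$ for all bounded $u$ that are caloric on $I\times D$. Then
\begin{equation}\label{e:ujs}
J(E\times A)\le C_H\frac{\mu(E)}{\mu(U)}J(D\times A)\qquad\text{for all open $E\subset U$ and Borel $A\subset M\setminus D$.}
\end{equation}
If the same hypothesis holds for $U'\subset D'$ with constant $C_H'$, and $\overline D\cap\overline{D'}=\emptyset$, then $J$ has a density on $U\times U'$ that is at most $C_HC_H'J(D\times D')/(\mu(U)\mu(U'))$.
\item Suppose that every locally integrable function on $\bR\times M$ that is caloric on a cylinder $I\times D$ is locally essentially bounded in that cylinder. Then the form admits a heat kernel, and a jump kernel that is locally bounded off the diagonal.
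\end{enumerate}
\end{theorem}

The last result shows that neither variable in \eqref{OHI} leaves room for a weaker norm, even if all the other assumptions of \cite{LM} are kept.

\begin{theorem}\label{t:ex}
Let $\Psi$ be a finite-valued Young function. There are a symmetric pure jump L\'evy process on $\bR$, a scale function $\phi(r)=c_1r^{1/2}$ and constants $c_0\in(0,1)$, $C>0$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The jumping measure is non-zero and is carried by a closed Lebesgue null subset of $\bR^2$.
\item Let $t_0,x_0\in\bR$ and $r>0$, and let $u$ be caloric on $(t_0,t_0+7\phi(r))\times B(x_0,r)$. Write $B=B(x_0,c_0r)$ and $u_s=u(t_0+s\phi(r),\cdot)$. Then
\[
\Big\|s\mapsto\|u_s\|_{L^\infty(B)}\Big\|_{L^\Psi((2,3))}+\sup_{2<s<3}\frac1{|B|}\int_Bu_s\,dx\le C\essinf_{(s,x)\in(6,7)\times B}u_s(x).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
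\item Theorem 1.2 of \cite{LM} deduces a jump kernel from \ref{PHI} for pure jump forms on complete unbounded doubling spaces, with $\phi$ a homeomorphism satisfying two-sided power bounds. It is noted there that unboundedness can be relaxed and that a diffusion part can be allowed. By Theorem \ref{t:bdd}(a), \ref{PHI} gives a locally bounded jump kernel with none of these assumptions. Estimate \eqref{e:ujs} extends \cite[Lemma 2.4]{LM}, an integrated form of the condition (UJS) of \cite{BBK,CKW}. It also shows that \ref{PHI} itself is not necessary for a jump kernel, since a kernel need not be locally bounded.
\item Let $0<p,q\le\infty$, and replace the left side of \ref{PHI} by the normalized $L^p_tL^q_x$ norm over the same cylinder. \emph{The resulting inequality implies the existence of a jump kernel if and only if $p=\infty$ and $q>1$.} This follows from Theorem \ref{t:main}, and from Theorem \ref{t:ex} with $\Psi(s)=\e^s-1$.
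\item In Theorem \ref{t:main}(a), zero capacity cannot be replaced by zero measure. The form $\int_\bR|f'|^2dx+2(f(0)-f(1))^2$ on $H^1(\bR)$ has no jump kernel. Yet near any $x\notin\{0,1\}$ its bounded caloric functions solve the classical heat equation, so \eqref{OHI} holds at $x$.
\item Harnack inequalities with an integral on the right side are familiar from Bauer's potential theory \cite{Bau}. Estimate \eqref{e:mv} should be compared with the local boundedness estimate with an $L^1$ tail of Kassmann and Weidner \cite{KW}, proved for kernels comparable to $|x-y|^{-d-\alpha}$ on $\bR^d$.
\end{enumerate}
\end{remark}

We test \eqref{OHI} with the caloric functions used in \cite{BBK,CKW,LM}, and we compute them with the abstract L\'evy system formula as in \cite{LM}. The proof in \cite{LM} then needs heat kernel bounds and a covering lemma. We instead integrate over a fixed open set and let the duration of the exterior data tend to zero, which only uses right continuity of the paths. For the converse, the difficulty is that the process may leave a domain without jumping, and the kernels say nothing about such an exit. We stop it beforehand at a suitable rate, and control the resulting terms by equilibrium potentials.

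\begin{notation}
We write $E\Subset F$ if $\overline E$ is a compact subset of $F$, and $|I|$ for the length of an interval. The relation $a\lesssim b$ means $a\le Cb$ for a constant $C$ independent of the variables involved, and $a\asymp b$ means $a\lesssim b\lesssim a$. For open $D$ we put $P^D_th(x)=\bE^x[h(X_t);t<\tau_D]$ on $D$, and $P_t^Dh=0$ off $D$.
\end{notation}

\section{Proofs}

In \S\ref{s:levy} we compute the functions $u_f$. The kernels are obtained in \S\ref{s:jump} and \S\ref{s:heat}, and the converse is proved in \S\ref{s:conv}. Theorem \ref{t:ex} is proved in \S\ref{s:ex}.

\subsection{L\'evy system formula}\label{s:levy}

Fix an open set $D\Subset M$ and write $\tau=\tau_D$. Let $(N,H)$ be a L\'evy system of $X$ and let $\nu$ be the Revuz measure of $H$. We use three standard facts. First, for a stopping time $T$ and a Borel function $F\ge0$ vanishing on the diagonal \cite[Appendix A.3.4]{CF},
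\begin{equation}\label{e:ls}
\bE^x\sum_{0<s\le T}F(X_{s-},X_s)=\bE^x\int_0^T\int F(X_s,y)\,N(X_s,dy)\,dH_s.
\end{equation}
Second, $2J(dx,dy)=N(x,dy)\nu(dx)$, and $\nu$ charges no set of zero capacity \cite[\S5.1 and Theorem 5.3.1]{FOT}. Third, for Borel $g,h\ge0$ on $D$ \cite[Proposition 4.1.10]{CF},
\begin{equation}\label{e:rev}
\int_Dh(x)\,\bE^x\Big[\int_0^{t\wedge\tau}g(X_s)\,dH_s\Big]\mu(dx)=\int_0^t\int_Dg\,P^D_sh\,d\nu\,ds.
\end{equation}

The next lemma is a form of the Ikeda--Watanabe formula \cite{IW}.

\begin{lemma}\label{l:exit}
The function $u_f$ is caloric on $\bR\times D$. For every Borel $h\ge0$ on $D$ and every $t\in\bR$,
\begin{equation}\label{e:exit}
\int_Dh\,u_f(t,\cdot)\,d\mu=2\int_0^\infty\int_{D\times(M\setminus D)}P^D_sh(z)\,f(t-s,y)\,J(dz,dy)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
By quasi-left continuity, $\tau$ is almost surely an increasing limit of hitting times of open sets. Hence $u_f$ is Borel. Let $W\Subset\bR\times D$ be open, and start $Z$ in $W$. Then $\tau_W\le\tau$. On $\{\tau_W=\tau\}$ we have $X_{\tau-}\in D$, so the random variable in \eqref{e:uf} equals $u_f(Z_{\tau_W})$. On $\{\tau_W<\tau\}$ its conditional expectation given the past up to $\tau_W$ is $u_f(Z_{\tau_W})$, by the strong Markov property. Thus $u_f$ is caloric.

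For \eqref{e:exit} we may assume that $h$ is bounded. Let $A\subset M\setminus D$ be Borel. Apply \eqref{e:ls} with $T=t\wedge\tau$ and $F=\one_{D\times A}$, and then \eqref{e:rev} with $g=N(\cdot,A)$. This gives
\[
\int_Dh(x)\,\bP^x(\tau\le t,\ X_{\tau-}\in D,\ X_\tau\in A)\,\mu(dx)=2\int_0^t\int_{D\times A}P^D_sh(z)\,J(dz,dy)\,ds.
\]
So two finite measures on $(0,\infty)\times(M\setminus D)$ agree on all sets $(0,t]\times A$. They are therefore equal, which is \eqref{e:exit}.
\end{proof}

\begin{lemma}\label{l:test}
Let $E\subset D$ be open and $A\subset M\setminus D$ Borel. Let $u_{t,\eps}=u_f$ for $f=\one_{(t-\eps,t)\times A}$.
\begin{enumerate}[\rm(i)]
\item The function $r\mapsto\int_Eu_{t,\eps}(r,\cdot)\,d\mu$ is continuous and is at most $2\eps J(D\times A)$.
\item Its value $G(\eps)$ at $r=t$ does not depend on $t$, and $\liminf_{\eps\downarrow0}G(\eps)/\eps\ge2J(E\times A)$.
\end{enumerate}
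\end{lemma}

\begin{proof}
Put $\gamma(s)=2\int_{D\times A}P^D_s\one_E(z)\,J(dz,dy)$, so that $\gamma\le2J(D\times A)$. By \eqref{e:exit} with $f=1$ we have $\int_0^\infty\gamma\le\mu(E)<\infty$. Again by \eqref{e:exit},
\[
\int_Eu_{t,\eps}(r,\cdot)\,d\mu=\int_0^\infty\gamma(s)\one_{(t-\eps,t)}(r-s)\,ds.
\]
This proves (i), and shows that $G(\eps)=\int_0^\eps\gamma$. Since $E$ is open and the paths are right continuous, $P^D_s\one_E\to1$ on $E$ as $s\downarrow0$. Fatou's lemma gives $\liminf_{s\downarrow0}\gamma(s)\ge2J(E\times A)$.
\end{proof}

\subsection{Existence of jump kernel}\label{s:jump}

For a Young function $\Phi$ and $\delta\ge0$, let $\theta(\delta)=\inf\{a\delta+a/\Phi(a):a>0,\ \Phi(a)>0\}$. Then $\theta$ is finite and non-decreasing, and $\theta(\delta)\to0$ as $\delta\downarrow0$. Since $\Phi(s)/s$ is non-decreasing, splitting at the level $a$ gives
\begin{equation}\label{e:ui}
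\int_E|g|\,d\mu\le\theta(\mu(E))\,\|g\|_{L^\Phi(U)}\qquad\text{for all Borel }E\subset U.
\end{equation}

\begin{lemma}\label{l:meas}
Let $U\Subset M$ be open and $Y\subset M$ Borel. Let $\pi$ be a measure on $U\times Y$ and $m$ a finite measure on $Y$ such that
\[
\pi(E\times A)\le\theta(\mu(E))\,m(A)\qquad\text{for all open $E\subset U$ and Borel $A\subset Y$.}
\]
Then $\pi\ll\mu\otimes\pi_2$, where $\pi_2=\pi(U\times\cdot)$. In particular $\pi(\cdot\times Y)\ll\mu$.
\end{lemma}

\begin{proof}
The measure $\pi$ is finite and $\pi_2=g\cdot m$ for some function $g$. Disintegrate $\pi(dx,dy)=\pi_y(dx)\pi_2(dy)$. Fix a countable base of $U$ that is closed under finite unions. For $\pi_2$-a.e.\ $y$ we have $g(y)>0$ and
\[
g(y)\pi_y(E)\le\theta(\mu(E))
\]
for all $E$ in this base. By increasing limits, the same holds for all open $E\subset U$. Outer regularity of $\mu$ then gives $\pi_y\ll\mu$, and Fubini's theorem finishes the proof.
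\end{proof}

\begin{proof}[Proof that the Orlicz--Harnack inequality gives a jump kernel]
Assume Theorem \ref{t:main}(a), with \eqref{OHI} only for the functions $u_f$ in the last sentence of that theorem. Let $U,D,I',I,\Phi,\lambda$ be as in \eqref{OHI}. The formula $\Lambda(S)=\int u_{\one_S}\,d\lambda$ defines a finite measure on $\bR\times(M\setminus D)$.

Take $E\subset U$ open, $A\subset M\setminus D$ Borel, $t\in I'$, and $\eps<\inf I'-\inf I$. By \eqref{OHI} and \eqref{e:ui},
\[
\int_Eu_{t,\eps}(r,\cdot)\,d\mu\le\theta(\mu(E))\,\Lambda((t-\eps,t)\times A)
\]
for almost every $r\in I'$. By Lemma \ref{l:test}(i) this holds for every $r\in I'$. Set $r=t$ and integrate over $t\in I'$ to get
\[
|I'|\,G(\eps)\le\eps\,\theta(\mu(E))\,\Lambda(\bR\times A).
\]
Lemma \ref{l:test}(ii) now yields
\begin{equation}\label{e:key}
J(E\times A)\le\theta(\mu(E))\,m(A),\qquad\text{where } m(A)=\frac{\Lambda(\bR\times A)}{2|I'|}.
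\end{equation}

Let $x\ne x'$ be points at which the inequality holds. Choose $(U,D)$ for $x$ and $(U',D')$ for $x'$ with $D\cap D'=\emptyset$. By \eqref{e:key} and Lemma \ref{l:meas}, on $U\times U'$ we have $J\ll\mu\otimes\pi_2$, where $\pi_2(A)=J(U\times A)$. By symmetry, $\pi_2$ is the first marginal of the restriction of $J$ to $U'\times U$. The same lemma, applied with $(U',D')$, gives $\pi_2\ll\mu$. Hence $J\ll\mu\otimes\mu$ on $U\times U'$.

Countably many such products cover all pairs of distinct points outside a Borel set $\sN$ of zero capacity. Since $J(\sN\times M)=J(M\times\sN)=0$, a jump kernel exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bdd}]
(a) Fix $t\in I_-$. By Lemma \ref{l:test}(i) with $E=D$,
\[
\essinf_{I_+\times U}u_{t,\eps}\le\frac{2\eps J(D\times A)}{\mu(U)}.
\]
The Harnack inequality and the continuity in Lemma \ref{l:test}(i) give $G(\eps)\le2\eps C_H\mu(E)J(D\times A)/\mu(U)$. Now \eqref{e:ujs} follows from Lemma \ref{l:test}(ii). Using \eqref{e:ujs} twice and the symmetry of $J$, we get
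\[
J(E\times A)\le C_HC_H'\frac{\mu(E)\mu(A)}{\mu(U)\mu(U')}J(D\times D')
\]
for all open $E\subset U$ and $A\subset U'$. Outer regularity extends this to Borel rectangles, and the bound on the density follows by a monotone class argument.

(b) Fix open sets $U\Subset D\Subset M$ and bounded open intervals $I'\Subset I$. Choose a continuous $\rho\in L^1(M,\mu)$ with $0<\rho\le1$, and put $\lambda=\one_Idt\otimes(\rho\cdot\mu)$. We claim that there is $C$ such that
\[
\esssup_{I'\times U}u\le C\int u\,d\lambda\qquad\text{for all bounded $u$ caloric on $I\times D$.}
\]
Otherwise there are such functions $u_n$ with $\int u_n\,d\lambda\le2^{-n}$ and $\esssup_{I'\times U}u_n\ge n$. We may set them equal to zero outside $I\times M$. Then $\sum_nu_n$ is locally integrable and caloric on $I\times D$, but it is not essentially bounded on $I'\times U$. This contradiction proves the claim. Thus \eqref{OHI} holds at every point, and the heat kernel will follow from \S\ref{s:heat}.

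By Lemma \ref{l:test}(i), $\int u_{t,\eps}\,d\lambda\le\eps\mu(A)+2\eps|I|J(D\times A)$. Arguing as in (a), we obtain
\[
2J(E\times A)\le C\mu(E)\big(\mu(A)+2|I|J(D\times A)\big)
\]
for open $E\subset U$ and Borel $A\subset M\setminus D$. Let $(U',D')$ be a second pair with $\overline D\cap\overline{D'}=\emptyset$. The same inequality for this pair gives $J(A\times D)\lesssim\mu(A)$ for open $A\subset U'$. Hence $J(E\times A)\lesssim\mu(E)\mu(A)$, and $J$ has a bounded density on $U\times U'$.
\end{proof}

\subsection{Existence of heat kernel}\label{s:heat}

\begin{proof}[Proof of Theorem \ref{t:main}, {\rm(a)}$\Rightarrow${\rm(b)}]
It remains to produce the heat kernel. Let $U,D,I',I,\Phi,\lambda$ be as in \eqref{OHI}. Fix $r>0$ and $t_1\in I'$, and write $s=t-t_1+r$. For Borel $A\subset M$ define
\[
g_A(t,x)=P_s\one_A(x),\qquad v_A(t,x)=(P_s-P^D_s)\one_A(x)\qquad\text{if }s\ge0,
\]
and let both functions vanish if $s<0$. By the strong Markov property, $g_A$ is caloric on $(t_1-r,\infty)\times M$, and $v_A(t,x)=\bE^x[g_A(t-\tau_D,X_{\tau_D});\tau_D<\infty]$ for $x\in D$. Since $v_A=g_A$ off $\bR\times D$, the function $v_A$ is caloric on $\bR\times D$.

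For open $E\subset U$, the integral $\int_Ev_A(t,\cdot)\,d\mu=\int_A(P_s-P_s^D)\one_E\,d\mu$ is continuous at $t=t_1$, because symmetric Markov semigroups are strongly continuous in $L^1$. So \eqref{OHI} and \eqref{e:ui} give
\[
\int_E(P_r-P^D_r)\one_A\,d\mu\le\theta(\mu(E))\int v_A\,d\lambda .
\]
The last integral is a finite measure in $A$. Apply Lemma \ref{l:meas} to $\pi(dx,dy)=\mu(dx)(P_r-P_r^D)(x,dy)$ on $U\times M$. Here $\pi_2\le\mu$ by symmetry, so
\begin{equation}\label{e:h1}
(P_r-P^D_r)(x,\cdot)\ll\mu\quad\text{for $\mu$-a.e.\ $x\in U$, for each $r>0$.}
\end{equation}
If $r>|I|$, then $g_A$ is caloric on $I\times D$, and the same argument gives
\begin{equation}\label{e:h2}
P_r(x,\cdot)\ll\mu\quad\text{for $\mu$-a.e.\ $x\in U$, for each $r>|I|$.}
\end{equation}

Now fix $r>0$. For each $n$, cover $\mu$-almost all of $M$ by countably many sets $U$ whose associated sets $D$ have diameter less than $1/n$. The measure $P_r^D(x,\cdot)$ is carried by $D$. By \eqref{e:h1}, for $\mu$-a.e.\ $x$ the singular part of $P_r(x,\cdot)$ is therefore carried by $\{x\}$. If it is non-zero, then $\mu(\{x\})=0$ while
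\[
P_{kr}(x,\{x\})\ge P_r(x,\{x\})^k>0\qquad\text{for every }k\ge1.
\]
By \eqref{e:h2}, this happens only for $x$ in a $\mu$-null set.
\end{proof}

\subsection{The converse}\label{s:conv}

Assume that the form admits a jump kernel $j$ and a heat kernel. Let $I=(a,b)$, $I'$, $U$ and $\Omega$ be as in Theorem \ref{t:main}(c). Choose an open set $D$ with $U\Subset D\Subset\Omega$, and write $\tau=\tau_D$. We first construct a rate that stops the process before it can reach $\partial D$ from inside.

\begin{lemma}\label{l:V}
There is a locally bounded Borel function $V:D\to[0,\infty)$, vanishing on $\overline U$, with the following property. Put $K_s=\int_0^sV(X_r)\,dr$ for $s\le\tau$. For $\mu$-a.e.\ $x\in U$, we have $K_\tau=\infty$ $\bP^x$-almost surely on the event $\Gamma=\{\tau<\infty,\ X_{\tau-}\notin D\}$.
\end{lemma}

\begin{proof}
Take compact sets $F_n$ with $\overline U\subset F_1$, $F_n\subset\operatorname{int}F_{n+1}$ and $\bigcup_nF_n=D$. On $\Gamma$, the time $L_n$ spent in $D\setminus F_n$ before $\tau$ is positive, because $X_{\tau-}\notin F_n$. Choose $c_n>0$ so large that
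\[
\int_U\bP^x(\Gamma\cap\{c_nL_n<1\})\,\mu(dx)\le2^{-n},
\]
and put $V=\sum_nc_n\one_{D\setminus F_n}$. This sum is locally finite in $D$. Since $K_\tau=\sum_nc_nL_n$, the Borel--Cantelli lemma completes the proof.
\end{proof}

Extend $V$ by zero, and let $S_rh(x)=\bE^x[\e^{-K_r}h(X_r);r<\tau]$ on $D$. Both $(P_r^D)$ and $(S_r)$ are symmetric Markov semigroups on $L^2(D,\mu)$ whose Dirichlet forms are regular \cite[\S4.4 and \S6.1]{FOT}.

Define $r_0>0$ by $\inf I'=a+2r_0$. For $0<r\le|I|$ and Borel $E\subset U$, let $k_{r,E}=k^1_{r,E}+k^2_{r,E}+k^3_{r,E}$, where
\begin{gather*}
k^1_{r,E}=r_0^{-1}\one_{\{r\ge r_0\}}P^D_r\one_E,\qquad k^2_{r,E}=V\,S_r\one_E,\\
k^3_{r,E}(y)=2\,\one_{M\setminus D}(y)\int_DP_r^D\one_E(z)\,j(z,y)\,\mu(dz).
\end{gather*}

\begin{lemma}\label{l:rep}
If $u$ is caloric on $I\times\Omega$, then for all $t\in I'$ and Borel $E\subset U$,
\begin{equation}\label{e:rep}
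\int_Eu(t,\cdot)\,d\mu\le\int_a^t\int_Mu(s,y)\,k_{t-s,E}(y)\,\mu(dy)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_0\in(a,a+r_0)$ and $t'\in(t,b)$. Let $x\in U\setminus\sN_u$ be a point at which Lemma \ref{l:V} applies. Started from $(t,x)$, the process $Z$ leaves $(t_0,t')\times D$ at time $\sigma=(t-t_0)\wedge\tau$. Put $\xi=u(Z_\sigma)$. Then $u(t,x)=\bE^x\xi$. By the Markov property, on $\{s<\sigma\}$ the conditional expectation of $\xi$ given the past up to time $s$ is $u(t-s,X_s)$.

As $V$ is locally bounded in $D$ and the paths are right continuous, $K:[0,\sigma]\to[0,\infty]$ is continuous. Therefore
\[
1=\e^{-K_\sigma}+\int_0^\sigma V(X_s)\e^{-K_s}\,ds.
\]
Multiplying by $\xi$ and taking expectations, we find
\[
u(t,x)=\bE^x[\e^{-K_\sigma}\xi]+\int_{t_0}^tS_{t-s}\big(Vu(s,\cdot)\big)(x)\,ds.
\]
On $\Gamma\cap\{\tau\le t-t_0\}$ we have $\e^{-K_\sigma}=0$. Hence
\[
\bE^x[\e^{-K_\sigma}\xi]\le P^D_{t-t_0}\big(u(t_0,\cdot)\big)(x)+u_f(t,x),\qquad f=u\,\one_{(a,t)\times(M\setminus D)}.
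\]
Integrate over $x\in E$, using the symmetry of the two semigroups and \eqref{e:exit}. Then average over $t_0\in(a,a+r_0)$, noting that $t-t_0\ge r_0$. This gives \eqref{e:rep}.
\end{proof}

For $\delta>0$, let $w_\delta$ be the essential supremum of the family $\{k_{r,E}:0<r\le|I|,\ \mu(E)\le\delta\}$. Thus $w_\delta$ dominates each member almost everywhere, and it is the supremum of a countable subfamily.

\begin{lemma}\label{l:w}
We have $w_\delta\in L^1(M,\mu)$ for every $\delta>0$, and $\|w_\delta\|_1\to0$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
\emph{Domination.} Let $(T_r)$ be either $(P_r^D)$ or $(S_r)$, with Dirichlet form $(\sE',\sF')$ and resolvent $G_1'$. Since $U\Subset D$, the set $U$ has a $1$-equilibrium potential $e_U\in\sF'$ \cite[Lemma 2.1.1 and Theorem 2.2.1]{FOT}. It satisfies $0\le e_U\le1$, $e_U=1$ on $U$, $T_re_U\le\e^re_U$, and $\sE'_1(e_U,g)\ge0$ for all $g\in\sF'$ with $g\ge0$ on $U$. In particular,
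\begin{equation}\label{e:dom}
T_r\one_E\le\e^{|I|}e_U\quad\mu\text{-a.e., for $0<r\le|I|$ and $E\subset U$.}
\end{equation}
Suppose that $k\ge0$ on $D$ and $\int_0^\infty T_rk\,dr\le1$ a.e. Then $g_n=G_1'(k\wedge n)$ lies in $\sF'$, and $e_U-g_n\ge0$ on $U$. So $\int e_U\,(k\wedge n)\,d\mu=\sE_1'(e_U,g_n)\le\sE'_1(e_U,e_U)$, and hence
\begin{equation}\label{e:cap}
\int_De_U\,k\,d\mu<\infty.
\end{equation}

For $T_r=S_r$ we may take $k=V$, because $\int_0^\infty S_rV(x)\,dr=\bE^x[1-\e^{-K_\tau}]\le1$. For $T_r=P_r^D$ we may take $k(z)=2\int_{M\setminus D}j(z,y)\,\mu(dy)$. Indeed, \eqref{e:exit} with $f=1$ gives $\int_0^\infty\int k\,P_r^Dh\,d\mu\,dr\le\int h\,d\mu$ for all $h\ge0$, and $P^D_r$ is symmetric. By \eqref{e:dom} and \eqref{e:cap}, the families $k^2_{r,E}$ and $k^3_{r,E}$ are each dominated by an integrable function. Also $k^1_{r,E}\le r_0^{-1}\one_D$. This proves $w_\delta\in L^1$.

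\emph{Convergence.} By dominated convergence, it suffices to prove the following for $\mu$-a.e.\ $y$: if $r_n\in(0,|I|]$, $E_n\subset U$ and $\mu(E_n)\to0$, then $k_{r_n,E_n}(y)\to0$.

Let $e_U$ be the potential for $(P_r^D)$. By \eqref{e:cap}, the function $e_Uj(\cdot,y)$ is integrable on $D$ for a.e.\ $y\notin D$. The functions $P^D_{r_n}\one_{E_n}$ tend to $0$ in $L^1$ and satisfy \eqref{e:dom}. Dominated convergence gives $k^3_{r_n,E_n}(y)\to0$.

For a.e.\ $y$, the measure $P_\eta(y,\cdot)$ has a density $p_\eta(y,\cdot)$ for every rational $\eta>0$. If $r\ge\eta$, then $0\le P_{r-\eta}\one_E\le1$ and $\int P_{r-\eta}\one_E\,d\mu\le\mu(E)$. So for every $c>0$,
\[
P_r\one_E(y)\le c\,\mu(E)+\int(p_\eta(y,z)-c)_+\,\mu(dz).
\]
Thus $\sup_{r\ge\eta}P_r\one_{E_n}(y)\to0$ for each $\eta>0$, which handles $k^1$. Finally, if $V(y)>0$ then $y\notin\overline U$. Right continuity of the paths gives $\sup_{r\le\eta}P_r\one_U(y)\to0$ as $\eta\downarrow0$. Since $S_r\le P_r$, we conclude that $k^2_{r_n,E_n}(y)\to0$.
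\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
To prove (b)$\Rightarrow$(c), we follow the construction in de la Vall\'ee Poussin's criterion. Let $\delta_0=\mu(U)$. For $n\ge1$ choose $\delta_n\in(0,2^{-n})$ with $\|w_{\delta_n}\|_1\le4^{-n}$. Set
\[
w=\sum_{n\ge0}2^nw_{\delta_n}\in L^1(M,\mu),\qquad\Phi(s)=\sum_{n\ge1}(s-\delta_n^{-1})_+ .
\]
Then $\Phi$ is a finite-valued Young function. Let $u$ be caloric on $I\times\Omega$ with $\int_I\int_Muw\,d\mu\,ds\le1$, and let $t\in I'$. By \eqref{e:rep},
\[
\int_Eu(t,\cdot)\,d\mu\le2^{-n}\qquad\text{whenever $E\subset U$ and $\mu(E)\le\delta_n$.}
\]
The case $n=0$ and Chebyshev's inequality show that $E_n=U\cap\{u(t,\cdot)>\delta_n^{-1}\}$ has measure at most $\delta_n$. Therefore
\[
\int_U\Phi(u(t,\cdot))\,d\mu\le\sum_{n\ge1}\int_{E_n}u(t,\cdot)\,d\mu\le1.
\]
By homogeneity this is \eqref{e:mv}. The implication (c)$\Rightarrow$(a) follows on taking $\lambda=\one_Idt\otimes(w\cdot\mu)$.

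One half of the last assertion was proved in \S\ref{s:jump}. For the other half, assume only that $j$ exists, and let $U\Subset D\Subset M$ be open. If $f$ vanishes outside $I\times(M\setminus D)$, then \eqref{e:exit} says that \eqref{e:rep} holds for $u=u_f$ with $k^3$ in place of $k$. The treatment of $k^3$ in Lemma \ref{l:w} did not use the heat kernel. So the argument just given proves \eqref{e:mv} for these functions.
\end{proof}

\subsection{A singular jumping measure}\label{s:ex}

We now prove Theorem \ref{t:ex}. Constants may depend on $\Psi$, and $B_r=(-r,r)$.

Choose integers $2\le g_1<g_2<\cdots$ with $\sum_k\Psi(2^{k+1})2^{-g_k/2}<\infty$, and let $S=\{g_1+\dots+g_k:k\ge1\}$. Let $a(N)$ be the largest number of elements of $S$ among $N$ consecutive integers. Let $N(t)$ be the least integer $N\ge0$ with $2^N\ge t^{-2}$, and put
\[
\omega(t)=2^{a(N(t))}\ge1 .
\]
If $a(N)\ge k+1$, then $N>g_k$. So $\omega(t)\ge2^{k+1}$ forces $t<2^{-g_k/2}$. Also $a(N)\le(N+1)/2$. Consequently
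\begin{equation}\label{e:om}
\|\omega\|_{L^\Psi((0,T))}<\infty\ \text{ for all }T>0,\qquad t\,\omega(t)\le2\ \text{ for }t\le1.
\end{equation}

Let $\zeta=1+\sum_{n\ge1,\,n\notin S}\zeta_n2^{-n}$, where the $\zeta_n$ are independent and uniform on $\{0,1\}$. Both $S$ and its complement are infinite, so the law of $\zeta$ has no atoms and its support is Lebesgue null. Define
\[
\Pi(A)=\sum_{k\in\mathbb Z}2^{-k/2}\big(\bP(2^k\zeta\in A)+\bP(-2^k\zeta\in A)\big).
\]
Then $\int(1\wedge|z|)\,\Pi(dz)<\infty$. Let $X$ be the symmetric L\'evy process with generator
\[
Lf(x)=\int(f(x+z)-f(x))\,\Pi(dz).
\]
Its Dirichlet form is regular and of pure jump type \cite[Example 1.4.1]{FOT}, with $J(dx,dy)=\frac12\Pi(dy-x)\,dx$. The support of $\Pi$ is a null set, which proves Theorem \ref{t:ex}(a).

The characteristic exponent $\psi(\xi)=\int(1-\cos\xi z)\,\Pi(dz)$ is continuous, is positive for $\xi\neq0$, and satisfies $\psi(2\xi)=\sqrt2\,\psi(\xi)$. Hence $\psi(\xi)\asymp|\xi|^{1/2}$, and $X_t-X_0$ has a smooth even density $p_t$ with
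\begin{equation}\label{e:sc}
p_t(x)=2p_{\sqrt2\,t}(2x).
\end{equation}
We use the usual splitting into small and large jumps, as in \cite[Section 3]{BS}. Write $\Pi=\Pi_0+\Pi_1$, where $\Pi_1$ is the restriction of $\Pi$ to $\{|z|\ge1/4\}$.

\begin{lemma}\label{l:p}
The following estimates hold for all $t>0$.
\begin{enumerate}[\rm(i)]
\item $p_t\lesssim t^{-2}$, and there is $c>0$ such that $p_t(x)\gtrsim t^{-2}$ for $|x|\le ct^2$.
\item If $\Pi'$ is the restriction of $\Pi_1$ to a union of dyadic intervals of length $1/4$, then $\|p_t*\Pi'\|_\infty\lesssim\omega(t)\,\Pi'(\bR)$.
\item $p_t(x)\lesssim1/|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fourier inversion gives $p_t\le p_t(0)\asymp t^{-2}$ and $\|p_t'\|_\infty\lesssim t^{-4}$.

(ii) Let $q_t$ be the density associated with $\Pi_0$. Its exponent is at least $\psi-2\Pi_1(\bR)$, and is smooth with bounded derivatives of all positive orders. So $q_1$ is a Schwartz function. As $p_1$ is the convolution of $q_1$ with a probability measure, $\|p_1'\|_1<\infty$. Since $\|p_t'\|_1$ is non-increasing in $t$, \eqref{e:sc} gives $\|p_t'\|_1\lesssim t^{-2}$.

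A dyadic interval of length $1/4$ in $\{|z|\ge1/4\}$ lies in one of the intervals $\pm[2^k,2^{k+1}]$. Passing to a dyadic child halves its $\Pi$-mass, except at generations that correspond to a digit in $S$. Thus each dyadic interval $\Delta$ of length $2^{-N-2}$ satisfies $\Pi'(\Delta)\le2^{a(N)-N}\Pi'(\bR)$. Taking $N=N(t)$, we get
\[
p_t*\Pi'(x)\le\sum_\Delta\Pi'(\Delta)\sup_{x-\Delta}p_t\le2^{a(N)-N}\Pi'(\bR)\big(2^{N+2}+\|p_t'\|_1\big)\lesssim\omega(t)\Pi'(\bR).
\]

(iii) By \eqref{e:sc} and (i), it suffices to bound $p_t(x)$ for $|x|\ge1$ and $t\le1$. The expansion
\[
p_t=\e^{-t\Pi_1(\bR)}\sum_{n\ge0}\frac{t^n}{n!}\,q_t*\Pi_1^{*n}
\]
gives $p_t\le q_t+t\,p_t*\Pi_1$. The last term is bounded, by (ii) and \eqref{e:om}. Put $\beta=4\log(1/t)$. For $|z|\le1/4$ we have $\cosh\beta z-1\le16z^2/t$, and so
\[
\int\e^{\beta y}q_{t/2}(y)\,dy=\exp\Big(\frac t2\int(\cosh\beta z-1)\,\Pi_0(dz)\Big)\lesssim1.
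\]
Hence $\int_{|y|\ge1/2}q_{t/2}\lesssim\e^{-\beta/2}=t^2$. Fourier inversion gives $\|q_{t/2}\|_\infty\lesssim t^{-2}$. Therefore $q_t(x)\le2\|q_{t/2}\|_\infty\int_{|y|\ge1/2}q_{t/2}\lesssim1$.
\end{proof}

By (i), we can fix $T\ge1$ and $c_*>0$ such that $p_t(x)\ge c_*$ for $T\le t\le10T$ and $|x|\le7$. By (iii), we can then fix $R\ge10$ such that $p_t(x)\le c_*/2$ for all $t>0$ and $|x|\ge R-7$.

\begin{lemma}\label{l:unit}
Let $7T\le b\le10T$, and let $u$ be caloric on $(0,b)\times B_R$. Put $m=\sup_{0<s\le5T}\int_{B_6}u(s,x)\,dx$. Then
\[
\Big\|t\mapsto\|u(t,\cdot)\|_{L^\infty(B_1)}\Big\|_{L^\Psi((2T,5T))}\lesssim m\lesssim\essinf_{(6T,b)\times B_1}u .
\]
\end{lemma}

\begin{proof}
\emph{The second inequality.} Let $s\in(0,5T]$, $t\in(6T,b)$ and $x\in B_1\setminus\sN_u$. Put $D=B_{R-1}$, $r=t-s$ and $g=(u(s,\cdot)\wedge n)\one_{B_6}$. Since $u$ is caloric, the strong Markov property and the choice of $T$ and $R$ give
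\[
u(t,x)\ge P^D_rg(x)=P_rg(x)-\bE^x\big[P_{r-\tau_D}g(X_{\tau_D});\tau_D\le r\big]\ge\frac{c_*}2\int g\,dx.
\]
It remains to let $n\to\infty$.

\emph{Reduction of the first inequality to smooth functions.} Let $W=(T/4,6T)\times B_9$. Define $u_n(t,x)=\bE^{(t,x)}(u\wedge n)(Z_{\tau_W})$ on $W$, and $u_n=u\wedge n$ elsewhere. These functions are bounded and caloric on $W$, and they increase to $u$ off $\bR\times\sN_u$. Convolve $u_n$ with a smooth probability density supported in $(0,\eps)\times(-\eps,\eps)$, where $\eps<1/4$. By translation invariance, the result is caloric on $(T/2,6T)\times B_8$. Its derivatives are bounded, so by Dynkin's formula it solves $\partial_tu=Lu$ there. The convolutions converge to $u_n$ almost everywhere as $\eps\downarrow0$. By Fatou's lemma, we may therefore assume that $u$ is smooth and bounded with bounded derivatives, solves $\partial_tu=Lu$ on $(T/2,6T)\times B_8$, and satisfies $\int_{B_5}u(s,\cdot)\le m$ for $s\in[T,5T]$.

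\emph{The tail.} Put $\Theta(s)=\int_{B_4}\Pi_1*u(s,\cdot)\,dx$. Take a smooth $\chi$ with $\one_{B_4}\le\chi\le\one_{B_5}$. Then $L\chi\ge\Pi_1*\chi-C\one_{B_5}$. By the symmetry of $\Pi$,
\[
\frac d{ds}\int\chi u\,dx=\int u\,L\chi\,dx\ge\Theta(s)-Cm .
\]
Hence $\int_T^{5T}\Theta(s)\,ds\lesssim m$.

\emph{The pointwise bound.} Take a smooth $\eta$ with $\one_{B_3}\le\eta\le\one_{B_4}$. Then $(\partial_s-L)(\eta u)=F$ on $[T,5T]\times\bR$, where
\[
F(s,x)=\int(\eta(x)-\eta(x+z))\,u(s,x+z)\,\Pi(dz).
\]
We have $F\le F_1+F_2$, with $F_1=\one_{\{|x|\le2\}}\Pi_1*u$ and
\[
F_2(s,x)=\one_{\{2<|x|<4\}}\Big(\Pi_1*u(s,\cdot)(x)+\|\eta'\|_\infty\int|z|\,u(s,x+z)\,\Pi_0(dz)\Big).
\]
Let $|x|<1$ and $r>0$. Since $\|F_2(s,\cdot)\|_1\lesssim\Theta(s)+m$, Lemma \ref{l:p}(iii) gives $P_rF_2(s,\cdot)(x)\lesssim\Theta(s)+m$. For $F_1$, note that $[y-2,y+2]$ is covered by dyadic intervals of length $1/4$ contained in $y+B_4$. So Lemma \ref{l:p}(ii) gives
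\begin{align*}
P_rF_1(s,\cdot)(x)&=\int u(s,y)\int_{|y-z|\le2}p_r(y-x-z)\,\Pi_1(dz)\,dy\\
&\lesssim\omega(r)\int u(s,y)\,\Pi_1(y+B_4)\,dy=\omega(r)\Theta(s).
\end{align*}
By Duhamel's formula and Lemma \ref{l:p}(i), for $t\in(2T,5T)$,
\[
u(t,x)=P_{t-T}(\eta u(T,\cdot))(x)+\int_T^tP_{t-s}F(s,\cdot)(x)\,ds\lesssim m+\int_T^t\omega(t-s)\Theta(s)\,ds.
\]
By Minkowski's inequality, the $L^\Psi((2T,5T))$ norm of the last integral is at most $\|\omega\|_{L^\Psi((0,4T))}\int_T^{5T}\Theta$. By \eqref{e:om} and the tail bound, this is $\lesssim m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}{\rm(b)}]
Let $\phi(r)=T(r/R)^{1/2}$ and $c_0=1/(2R)$. The process is invariant under translations and under $(t,x)\mapsto(\sqrt2\,t,2x)$. So we may assume that $t_0=x_0=0$ and $R\le r<2R$. Then $T\le\phi(r)<\sqrt2\,T$, and Lemma \ref{l:unit} applies with $b=7\phi(r)$. Moreover $B_{1/2}\subset B\subset B_1$, and
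\[
(2\phi(r),3\phi(r))\subset(2T,5T),\qquad(6\phi(r),7\phi(r))\subset(6T,b).
\]
By that lemma, both terms on the left of the asserted inequality are $\lesssim m$, and $m\lesssim\essinf_{(6\phi(r),7\phi(r))\times B}u$.
\end{proof}

\end{document}
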